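# Critical droplets and sharp nucleation times for the Ising model in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Ising model with a small positive field under Glauber dynamics on a large finite $d$-dimensional torus, in the limit of low temperature. The energy barrier between the minus state and the plus state has been known in every dimension since 1995. The critical droplets and the prefactor of the mean nucleation time have been determined for $d=2,3$. We determine both for all $d$. The critical droplets are towers of quasi-cubes of dimensions $d,d-1,\dots,1$, and the prefactor is an explicit product.

The main step is a rigidity theorem for the edge-isoperimetric problem in $\mathbb Z^d$, which lists all minimizers for a family of volumes containing the one just below the critical volume. We also prove metastability for Kawasaki dynamics in every dimension, by moving vacancies through occupied regions.

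## 1 Introduction

The dynamics is described in Section 1.1 and the notation in Section 1.2. The results are stated in Section 1.3 and compared with earlier work in Section 1.4.

### 1.1 Ising model subject to Glauber dynamics

Let $d\ge2$ and $\Lambda=(\mathbb Z/L\mathbb Z)^d$. We identify a spin configuration with the set $A\subset\Lambda$ of its plus spins. The *perimeter* $P(A)$ is the number of edges with exactly one endpoint in $A$, and the energy is
$$H(A)=P(A)-h|A|. \tag{1.1}$$
Up to an additive constant, this is the Hamiltonian $-\frac12\sum_{\{x,y\}}\sigma_x\sigma_y-\frac h2\sum_x\sigma_x$, with the first sum over edges.

Glauber dynamics at inverse temperature $\beta$ jumps from $A$ to $A'$ at rate $e^{-\beta[H(A')-H(A)]_+}$ whenever the two sets differ at one site. We study the hitting time $\tau$ of the plus state $\Lambda$, starting from the minus state $\emptyset$, as $\beta\to\infty$.

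### 1.2 Notation

**Definition 1.1.**

(a) A *path* is a sequence of configurations joined by allowed moves. The *communication height* $\Phi(A,A')$ is the minimum, over paths from $A$ to $A'$, of the largest energy on the path. A path attaining the minimum is *optimal*.

(b) The *stability level* of $A$ is $\min\{\Phi(A,A')-H(A):H(A')<H(A)\}$. A *metastable state* is a configuration of maximal stability level among those that are not ground states.

For a set introduced as $m$-dimensional, $P$ and $H$ are computed in $\mathbb Z^m$. The least perimeter of $n$ sites in $\mathbb Z^m$ is $p_m(n)$, with $p_m(0)=0$ and $p_0\equiv0$. A set attaining it is a *minimizer*. A *copy* of a set is its image under a lattice symmetry.

**Definition 1.2.**

(a) A *layer* of an $m$-dimensional box is the $(m-1)$-dimensional box of outside sites adjacent to one of its faces.

(b) A *quasi-cube* is a box whose sides differ by at most one. We write $\overline R$ and $\underline R$ for a largest and a smallest face of a quasi-cube $R$. Order the quasi-cubes of a given dimension by volume. The successor $R^+$ is $R$ plus a layer $\overline R$, and $R$ is its predecessor $R^-$ plus a layer $\underline R=\overline{R^-}$.

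(c) Let $R_i$ be an $i$-dimensional quasi-cube for $r\le i\le m$. A *tower* of type $(R_m,\dots,R_r)$ is a copy of $R_m$ together with, if $r<m$, a tower of type $(R_{m-1},\dots,R_r)$ contained in one of its layers.

(d) The type is *separated* if $r\ge2$ and every side of $R_{i-1}$ is shorter than every side of $R_i$, for $r<i\le m$. Its *volume* is $\sum_i|R_i|$.

A box $F$ with sides $a_1,\dots,a_k$ has energy
$$H(F)=|F|\Big(\sum_{i=1}^k\frac2{a_i}-h\Big). \tag{1.2}$$
We assume throughout that
$$0<h<1,\qquad H(F)\ne0\ \text{ for all quasi-cubes }F\text{ of dimension }1,\dots,d-1. \tag{1.3}$$
The second condition excludes only a sequence of rational numbers tending to $0$.

For $2\le m\le d$, put
$$\ell_m=\Big\lfloor\frac{2(m-1)}h\Big\rfloor,\qquad j_m=\min\Big\{j\in\mathbb N:\ \frac{2j}{\ell_m+1}+\frac{2(m-1-j)}{\ell_m}<h\Big\}\in\{1,\dots,m-1\}.$$
Let $Q_m$ be the $m$-dimensional quasi-cube with $j_m$ sides of length $\ell_m+1$ and $m-j_m$ sides of length $\ell_m$. It is the smallest one whose largest face has negative energy:
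$$H(\overline{Q_m})<0<H(\underline{Q_m}). \tag{1.4}$$
Let $Q_1$ be a single site of $\mathbb Z$. Put $\Gamma_0=0$ and
$$v_m=\sum_{i=1}^m|Q_i|,\qquad \Gamma_m=\sum_{i=1}^mH(Q_i),\qquad v=v_d,\qquad\Gamma=\Gamma_d.$$
Since $h<1$, we have $\ell_2\ge2$ and $\ell_{m+1}\ge\ell_m+2$. Hence $(Q_d,\dots,Q_2)$ is separated. We always take $L>2(\ell_d+1)^d$.

### 1.3 Main theorems

**Theorem 1.3.** *If $n$ is the volume of a separated type $(R_d,\dots,R_r)$, then the minimizers of volume $n$ in $\mathbb Z^d$ are exactly the towers of that type.*

Let $\mathcal C$ be the set of towers in $\Lambda$ of type $(Q_d,\dots,Q_1)$ in which $Q_{m-1}$ lies in a largest layer of $Q_m$, for every $2\le m\le d$. These are the *critical droplets*.

**Theorem 1.4.** *We have $\Phi(\emptyset,\Lambda)=\Gamma$, and every optimal path from $\emptyset$ to $\Lambda$ visits $\mathcal C$. Each element of $\mathcal C$ is the only configuration of energy $\Gamma$ on some optimal path.*

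Put $M_d=\binom d{j_d+1}|\Lambda|$. For $2\le m<d$, put $g_m=\ell_{m+1}-\ell_m$, and let $M_m$ be the coefficient of $z^{j_m+1}$ in
$$\big(g_m+2+(g_m+1)z\big)^{j_{m+1}}\big(g_m+1+g_mz\big)^{m-j_{m+1}}.$$

**Theorem 1.5.** *As $\beta\to\infty$,*
$$\mathbb E_\emptyset(\tau)=Ke^{\beta\Gamma}[1+o(1)],\qquad \frac1K=\frac{2\ell_2+1}3\prod_{m=2}^d2(j_m+1)M_m, \tag{1.5}$$
*and $\tau/\mathbb E_\emptyset(\tau)$ converges in law to an exponential variable of mean one.*

The last theorem concerns Kawasaki dynamics. Particles live in $\{0,\dots,L+1\}^d$, at most one per site, and hop to empty neighbouring sites. They are created and annihilated outside the interior $\Lambda^\circ=\{1,\dots,L\}^d$. Each particle has energy $\Delta=2d-h$, and each occupied edge inside $\Lambda^\circ$ has energy $-2$. For configurations contained in $\Lambda^\circ$ this gives (1.1). The rates are again $e^{-\beta[H(A')-H(A)]_+}$.

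**Theorem 1.6.** *There is an $h_0(d)>0$ such that the following holds for Kawasaki dynamics when $h<h_0(d)$. The only ground state is $\Lambda^\circ$, the only metastable state is $\emptyset$, and $\Phi(\emptyset,\Lambda^\circ)=\Gamma+\Delta$. The transition time has mean $K'e^{\beta(\Gamma+\Delta)}[1+o(1)]$ for some $K'\in(0,\infty)$. Divided by its mean, it is asymptotically exponential.*

### 1.4 Discussion

**1.** Nucleation under Glauber dynamics was analysed by Neves and Schonmann [16] for $d=2$, and by Ben Arous and Cerf [4] for $d=3$. The latter work rests on the polyomino results of Alonso and Cerf [3]. Bovier and Manzo [8] computed the prefactor in these two dimensions.

For general $d$, Neves [15] found the minimal perimeters and the barrier $\Gamma$. Cerf and Manzo [9] obtained the exponential order of the relaxation time in infinite volume. These results do not require a list of all critical droplets, whereas the prefactor does. To our knowledge, Theorems 1.3–1.5 are new for $d\ge4$, apart from the value of $\Gamma$ and the exponential law.

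Kawasaki dynamics was treated for $d=2,3$ in [12, 10, 7]. We know of no earlier result of the type of Theorem 1.6 for $d\ge4$.

**2.** Our approach resembles the work of den Hollander, Nardi and Troiani [11] on a planar gas with two types of particles. They locate the bottleneck by fixing a particle number and reducing the energy to a polyomino problem. Following [3], their polyomino lemma also singles out volumes at which only the standard shapes are optimal [11, Section 2.3]. Theorem 1.3 supplies such volumes in every dimension.

Their second idea is that a vacancy can cross a cluster at bounded energy cost [11, Section 5.2.1]. We use it in Section 6.

Deleting a slice is a classical way to prove the isoperimetric inequality (see [1]). What we add is the strict inequality in Lemma 2.3, which controls the cases of equality.

**3.** Theorem 1.3 needs a restriction on the volume, since minimizers in general are far from unique [13]. For example, take a $3\times3$ square without two opposite corners, and form the prism of height $2$ over it. This set has volume $14$ and perimeter $38$, like a $2\times2\times3$ box carrying a domino, but it is not a tower.

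For $5/3<h<2$, that box and that domino are $Q_3$ and $Q_2$. So some bound on $h$ is needed for our description of the minimizers. We do not treat $h\ge1$ or the fields excluded in (1.3), and we do not compute $K'$.

**4.** For $d=2$, formula (1.5) is the known value $K=3/[4(2\ell_c-1)|\Lambda|]$, with $\ell_c=\lceil2/h\rceil$. For $d=4$ and $h=0.95$, the droplet is made of the boxes $7\times7\times6\times6$, $5\times4\times4$ and $3\times2$, plus one site. In that case $1/K=288000\,|\Lambda|$. In general, $K|\Lambda|$ is of order $h^{d(d-1)/2}$ as $h\downarrow0$.

**Outline.** Section 2 establishes the inequalities for $p_m$. Sections 3–6 prove Theorems 1.3–1.6, in that order.

## 2 Slices and polyominoes

Section 2.1 collects standard facts. Section 2.2 proves the three inequalities on which Theorem 1.3 rests.

### 2.1 Definitions and known facts

**1.** A *slice* of $A\subset\mathbb Z^m$ is a non-empty intersection with a coordinate hyperplane, viewed as an $(m-1)$-dimensional set. Let $Z$ be a slice, and let $Z_-,Z_+$ be the two adjacent cross-sections of $A$, possibly empty. Let $A'$ be obtained by deleting the hyperplane of $Z$ and closing the gap. Then
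$$P(A)\ge P(A')+P(Z),\quad\text{with equality iff }Z_-\cap Z_+\subset Z\subset Z_-\cup Z_+. \tag{2.1}$$
This follows from $|a-b|+|b-c|\ge|a-c|$, applied on each line crossing the hyperplane. In particular, if $Y$ lies in a layer of a box $R$, then
$$P(R\cup Y)=P(R)+P(Y). \tag{2.2}$$

**2.** For $m,a,b\ge1$,
$$p_m(a+b)<p_m(a)+p_m(b),\qquad p_m(a)\ge p_{m-1}(a). \tag{2.3}$$
For the first inequality, translate two minimizers so that they are disjoint and touch. For the second, sum the perimeters of parallel slices and use subadditivity.

**3.** The perimeter is submodular, as one checks edge by edge. Hence
$$H(A\cup B)+H(A\cap B)\le H(A)+H(B). \tag{2.4}$$

**4.** We use the following solution of the edge-isoperimetric problem [5, 15, 2, 1].

**Proposition 2.1.** *For each $m\ge1$ there are minimizers $S_1\subset S_2\subset\cdots$ with $|S_n|=n$. They are down-sets of $\mathbb N^m$, and a copy of every quasi-cube occurs among them. For every $m$-dimensional quasi-cube $R$,*
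$$p_m(|R|+w)=P(R)+p_{m-1}(w),\qquad0\le w\le|\overline R|. \tag{2.5}$$

We call $(S_n)$ the *standard sequence*. It shows that a quasi-cube contains a minimizer of every smaller volume.

**5.** Consider a separated type $(R_m,\dots,R_r)$, and let $\ell$ be the shortest side of $R_m$. Its volume is $|R_m|+n'$, where $n'$ is the volume of the remaining type, or $0$ if $r=m$. When $r<m$, induction on $m$ gives
$$n'<|R_{m-1}^+|\le\ell^{m-1}\le|\underline{R_m}|. \tag{2.6}$$
By (2.2) and (2.5), every tower of a separated type is therefore a minimizer.

### 2.2 Three lemmas on the minimal perimeter

**Lemma 2.2.** *Let $R$ be a quasi-cube of dimension $m\ge2$, let $w\ge|R|$ and let $\delta\ge0$. Then*
$$p_m(w+\delta)-p_m(w)\le p_m(|R|+\delta)-p_m(|R|).$$

*Proof.* Suppose first that $\delta\le|\overline R|$. Write $w=|R'|+w'$, where $R'$ is a quasi-cube and $0\le w'<|\overline{R'}|$. Then $|\overline{R'}|\ge|\overline R|$. Place minimizers of volumes $w'$ and $\delta$ in two opposite largest layers of $R'$. This gives
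$$p_m(w+\delta)\le p_m(w)+p_{m-1}(\delta),$$
which is the claim by (2.5).

For larger $\delta$, apply this with increment $|\overline R|$, replace $(R,w)$ by $(R^+,w+|\overline R|)$, and repeat. ∎

**Lemma 2.3.** *Let $F$ be a quasi-cube of dimension $m\ge1$. Let $u$ be either $0$, or the volume of a separated type $(R_m,\dots,R_r)$ such that every side of $R_m$ is shorter than every side of $F$. Then*
$$p_m(s)+p_m(|F|+u-s)>p_m(u)+p_m(|F|),\qquad u<s<|F|.$$

*Proof.* For $u=0$ this is (2.3), which covers $m=1$. Let $u=|R|+u'$ with $R=R_m$, and use induction on $m$.

Put $\delta=s-u$. The left-hand side is symmetric in its two arguments, so we may assume that $u+\delta\le|F|-\delta$. We must show that
$$p_m(u+\delta)-p_m(u)>p_m(|F|)-p_m(|F|-\delta). \tag{2.7}$$

Let $\delta_0=\min\{\delta,|\overline R|-u'\}$, which is positive by (2.6). The hypothesis on the sides gives $u'+\delta_0\le|\overline R|<|\underline F|$. Apply (2.5) to $R$ and to $F^-$, and apply the induction hypothesis to $u'$ and $\underline F$. We get
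$$\begin{aligned}
p_m(u+\delta_0)-p_m(u)&=p_{m-1}(u'+\delta_0)-p_{m-1}(u')\\
&>p_{m-1}(|\underline F|)-p_{m-1}(|\underline F|-\delta_0)\\
&=p_m(|F|)-p_m(|F|-\delta_0).
\end{aligned}$$
This proves (2.7) if $\delta=\delta_0$.

Otherwise $u+\delta_0=|R^+|\le|F|-\delta$. Lemma 2.2, applied to $R^+$, then gives
$$p_m(u+\delta)-p_m(u+\delta_0)\ge p_m(|F|-\delta_0)-p_m(|F|-\delta).$$
Adding the last two displays yields (2.7). ∎

**Lemma 2.4.** *Let $n=|R|+n'$ be the volume of a separated type of dimension $m\ge2$ whose first box is $R$. If $0<s<|\underline R|$, then*
$$p_m(n-s)+p_{m-1}(s)\ge p_m(n),$$
*with equality if and only if $s=n'$.*

*Proof.* If $s\le n'$, then $p_m(n-s)=P(R)+p_{m-1}(n'-s)$, and the claim follows from (2.3).

If $n'<s<|\underline R|$, then (2.5) gives
$$p_m(n-s)=P(R^-)+p_{m-1}(|\underline R|+n'-s),\qquad p_m(n)=P(R^-)+p_{m-1}(|\underline R|)+p_{m-1}(n').$$
Apply Lemma 2.3 in dimension $m-1$, with $F=\underline R$ and $u=n'$. ∎

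## 3 Proof of Theorem 1.3: identification of the minimizers

We saw in Section 2.1 that towers are minimizers. For the converse we delete a smallest slice. We use induction on $d$ and, for fixed $d$, on $n$. The case $n=1$ is trivial.

Write $n=|R|+n'$ with $R=R_d$. Let $\ell$ be the shortest side of $R$, and put $F=\underline R$. Let $A$ be a minimizer of volume $n$. Choose a slice $Z$ whose volume $s$ is smallest among the slices in all directions. With $A'$ as in (2.1),
$$p_d(n)=P(A)\ge P(A')+P(Z)\ge p_d(n-s)+p_{d-1}(s). \tag{3.1}$$

In some direction $A$ has at least $n^{1/d}$ slices. Together with (2.6), this gives the following bounds.

- If $R$ is a cube and $n'=0$, then $s\le|F|$.
- If $R$ is a cube and $n'>0$, then $s\le n/(\ell+1)<|F|$.
- If $R$ is not a cube, then $s\le n/(\ell+1)=|F|+n'/(\ell+1)$.

**Case 1: $s<|F|$.** By Lemma 2.4, $s=n'$ and (3.1) consists of equalities. By induction, $A'$ is a copy of $R$ and $Z$ is a tower of type $(R_{d-1},\dots,R_r)$.

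Each of $Z_-,Z_+$ is either empty or a full cross-section of $A'$. The equality condition in (2.1), with $0<s<|F|$, shows that exactly one of them is full and that it contains $Z$. So $Z$ lies in a layer of $A'$, and $A$ is a tower.

**Case 2: $s\ge|F|$ and $n'=0$.** Then $s=|F|$, and (3.1) consists of equalities because $P(R)=P(R^-)+P(F)$. By induction, $A'$ is a copy of $R^-$.

The slice $Z$ is contained in a cross-section of $A'$, which has at most $|\overline{R^-}|=|F|$ sites. Hence $Z$ is a full cross-section of largest size, and $A$ is a copy of $R$.

**Case 3: $s\ge|F|$ and $n'>0$.** We show that this case cannot occur. Here $d\ge3$, $R$ is not a cube, and $s=|F|+\delta$ with $0\le\delta\le n'/(\ell+1)$.

Let $b\le\ell-1$ be the longest side of $R_{d-1}$, and let $b'\ge b/2$ be its shortest side. By (2.6),
$$n'<|R_{d-1}^+|=b\,(1+1/b')\,|\underline{R_{d-1}}|\le(\ell+1)\,|\underline{R_{d-1}}|.$$
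Thus $\delta<|\underline{R_{d-1}}|\le|\overline F|$. By (2.5),
$$p_{d-1}(s)=P(F)+p_{d-2}(\delta),\qquad p_d(n-s)=P(R^-)+p_{d-1}(n'-\delta).$$
So (3.1) implies
$$p_{d-1}(n')\ge p_{d-1}(n'-\delta)+p_{d-2}(\delta).$$
By Lemma 2.4 in dimension $d-1$, either $\delta=0$ or $\delta=n'-|R_{d-1}|$. In both cases (3.1) consists of equalities.

Since $R$ is not a cube, the shortest side of $R^-$ is still $\ell$. Therefore $n-s$ is the volume of one of the separated types $(R^-,R_{d-1},\dots,R_r)$ and $(R^-,R_{d-1})$. By induction, $A'$ is a copy of $R^-$ carrying a tower $Y$ in one of its layers.

If $Y$ is parallel to $Z$, then it is a slice of $A$ with at most $n'<s$ sites. This contradicts the choice of $Z$.

Suppose that $Y$ is not parallel to $Z$. It is a proper subset of a box obtained from $R_{d-1}$ by lengthening one side by one. Since $Z\subset Z_-\cup Z_+$, restoring $Z$ adds at most one cross-section of this box to the slice containing $Y$. That slice of $A$ therefore has fewer than
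$$\max\{\ell^2(\ell-1)^{d-3},\,(\ell+1)(\ell-1)^{d-2}\}\le\ell^{d-1}\le s$$
sites. This is again a contradiction. ∎

## 4 Proof of Theorem 1.4: identification of the critical droplets

Section 4.1 finds the bottleneck volume, and Section 4.2 lists the ways of reaching it. Section 4.3 shows that droplets in $\mathcal C$ can grow to $\Lambda$. Section 4.4 shows that all other entrances are dead ends.

A subset of $\Lambda$ with fewer than $L$ sites misses a coordinate hyperplane in every direction. We regard it as a subset of $\mathbb Z^d$ with the same perimeter.

### 4.1 Minimal energy at fixed volume

Put $e_m(n)=p_m(n)-hn$. Note that $Q_m^+$ fits in every face of $Q_{m+1}$, and that $v_m<|Q_m^+|$.

**Lemma 4.1.** *Let $1\le m\le d$.*

*(a) We have $e_m(n)\le\Gamma_m$, with equality exactly when $n=v_m$.*

*(b) If $F$ is an $m$-dimensional quasi-cube with $H(F)>0$, then $e_m(n)>0$ for $1\le n\le|F|$. In particular, $e_m(n)>0$ for $1\le n\le v_m$.*

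*Proof.* (a) The case $m=1$ is clear. For $m\ge2$, (2.5) gives $e_m(|R|+w)=H(R)+e_{m-1}(w)$. Moreover, $H(R^+)-H(R)=H(\overline R)$. By (1.2)–(1.4), this difference is positive before $Q_m$ and negative from $Q_m$ on. So $H(R)$ has its unique maximum at $Q_m$, and induction on $m$ proves the claim.

(b) Let $F$ have sides $a_i$. A subset with $n$ sites meets at least $n/a_i$ lines in direction $i$, so its energy is at least $nH(F)/|F|$. Since $F$ contains a minimizer of volume $n$, the first claim follows.

For the second claim, take $F=Q_m^+$. All its sides are shorter than $2m/h$, so $H(F)>0$. ∎

Every path from $\emptyset$ to $\Lambda$ passes through volume $v$. Hence $\Phi(\emptyset,\Lambda)\ge\Gamma$.

### 4.2 Moves at the bottleneck

Call a tower of type $(Q_d,\dots,Q_1)$ a *candidate*. Every candidate has volume $v$ and energy $\Gamma$. Call a move *low* if both its ends have energy at most $\Gamma$.

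For a tower of type $(Q_d,\dots,Q_r)$, we also write $Q_m$ for its $m$-dimensional box. Let $D_{m-1}$ be the layer of $Q_m$ that contains the lower boxes, and put $D_d=\Lambda$. Since the box $D_m$ contains $Q_m$ and meets $D_{m-1}$, we have
$$G_m:=Q_m\cup D_{m-1}\subset D_m,\qquad r<m\le d. \tag{4.1}$$

**Lemma 4.2.**

*(a) Every low move from volume $v-1$ to volume $v$ ends in a candidate.*

*(b) The low moves from a candidate $C$ are the removal of $Q_1$ and the addition of a site of $D_1$ adjacent to $Q_1$. The number $k(C)$ of such additions is $1$ if $Q_1$ is at an end of $D_1$, and $2$ otherwise.*

*Proof.* Let $T$ be a tower of type $(Q_d,\dots,Q_r)$ and let $y\notin T$. Let $i\ge r$ be the least index with $y\in D_i$. Then $y$ has exactly one neighbour in each of $Q_{i+1},\dots,Q_d$. The rest of $T$ lies in a box not containing $y$, namely $G_i$ if $i>r$ and $Q_r$ if $i=r$. So $y$ has at most $d-i+1$ neighbours in $T$.

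(a) Perimeters are even, and $p_d(v)=p_d(v-1)+2$. A set of volume $v-1$ and energy at most $\Gamma$ has perimeter at most $p_d(v)-h$, so it is a minimizer. By Theorem 1.3, it is a tower of type $(Q_d,\dots,Q_2)$.

The added site raises the perimeter by $2$, so it has $d-1$ neighbours in the tower. By the count above, it lies in $D_2$ and is adjacent to $Q_2$.

(b) An addition is low exactly when the new site has at least $d$ neighbours in $C$. By the count above, this means that it lies in $D_1$ and is adjacent to $Q_1$.

A removal is low exactly when the site has at most $d-1$ neighbours in $C$. This holds for $Q_1$. A site of $Q_i$ with $i\ge2$ has at least $i$ neighbours in $Q_i$ and one in each higher box, hence at least $d$. ∎

### 4.3 Growth of critical droplets

**Lemma 4.3.** *Let $1\le m\le d$. Let $B\subset D$ be $m$-dimensional boxes such that $B$ contains a copy of $Q_m^+$. Then $D$ can be reached from $B$ by adding sites, without exceeding the energy $H(B)+\Gamma_{m-1}$.*

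*Proof.* For $m=1$, each extension of a segment lowers the energy. For $m\ge2$, we add one layer at a time.

Each layer contains a copy of $\underline{Q_m^+}=\overline{Q_m}$. So it has negative energy and contains a copy of $Q_{m-1}^+$. Fill this copy along the standard sequence, with $(m-1)$-dimensional energy at most $\Gamma_{m-1}$. Then complete the layer by induction, with energy at most $H(Q_{m-1}^+)+\Gamma_{m-2}<\Gamma_{m-1}$.

By (2.2), these energies are added to that of the current box, and each completed layer lowers the energy of the box. ∎

**Lemma 4.4.** *Let $C\in\mathcal C$. Then $\Phi(\emptyset,C\setminus Q_1)<\Gamma$. If $C'$ is obtained from $C$ by a low addition, then $\Lambda$ can be reached from $C'$ by adding sites, at energies strictly below $\Gamma$.*

*Proof.* Dismantle $Q_2,Q_3,\dots,Q_d$ in turn, along reversed standard sequences. The energies that occur are $\sum_{i>m}H(Q_i)+e_m(n)$ with $n\le|Q_m|<v_m$. They are below $\Gamma$ by Lemma 4.1(a).

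In $C'$, the layer $D_1$ contains a copy of $Q_1^+$. Fill $D_1$ by Lemma 4.3. Since $D_1$ is a largest layer of $Q_2$, this produces a copy of $Q_2^+$ in $D_2$. Fill $D_2$, and continue in the same way. While $D_m$ is being filled, the energy is at most
$$\sum_{i>m}H(Q_i)+H(Q_m^+)+\Gamma_{m-1}<\Gamma.$$
At the last stage, regard $\Lambda$ as a cube of side $L$. Identifying opposite faces can only lower perimeters. ∎

### 4.4 The other candidates are dead ends

Let $C\notin\mathcal C$ be a candidate. Choose $m\ge2$ such that $D_{m-1}$ is not a largest layer of $Q_m$. Then $D_{m-1}$ is a copy of $\underline{Q_m}$. Define
$$B=Q_d\cup\dots\cup Q_m\cup D_{m-1}$$
and
$$\mathcal W_B=\{X:\ H(X)\le\Gamma,\ \ |X\cap B|\ge v,\ \ |X\setminus B|<v_{m-1}\}.$$
Then $C\in\mathcal W_B$ and $\Lambda\notin\mathcal W_B$.

**Lemma 4.5.** *Every low move that leaves $\mathcal W_B$ ends at volume $v-1$.*

*Proof.* We estimate the energy outside $B$ and inside $B$ separately.

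*Outside $B$.* We claim that every finite $Y\supset B$ in $\mathbb Z^d$ satisfies
$$P(Y)\ge P(B)+p_{m-1}(|Y\setminus B|). \tag{4.2}$$
Put $Y_d=Y$ and proceed downwards in $i$ from $d$ to $m$. From the $i$-dimensional set $Y_i$, successively delete outermost slices that miss the box $G_i$, until $Y_i\cap G_i$ remains. By (2.1) and (2.3), deleting a slice $Z$ lowers the perimeter by at least $p_{m-1}(|Z|)$.

If $i>m$, the remainder is $Q_i\cup Y_{i-1}$ with $Y_{i-1}=Y\cap D_{i-1}$. Its perimeter is $P(Q_i)+P(Y_{i-1})$, and we continue with $Y_{i-1}$. If $i=m$, the remainder is $G_m$.

The deleted slices partition $Y\setminus B$, and $P(B)=\sum_{i>m}P(Q_i)+P(G_m)$. So (4.2) follows by subadditivity.

If $|X\setminus B|\le v_{m-1}$, then $|X\cup B|<L$. Hence (2.4) and (4.2) give
$$H(X)\ge H(X\cap B)+e_{m-1}(|X\setminus B|). \tag{4.3}$$

*Inside $B$.* If $|X\cap B|\ge v$, then $|X\cap B|=\sum_{i\ge m}|Q_i|+w$ with $v_{m-1}\le w\le|\underline{Q_m}|$. By (2.5), (1.4) and Lemma 4.1(b),
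$$H(X\cap B)\ge\sum_{i\ge m}H(Q_i)+e_{m-1}(w)>\Gamma-\Gamma_{m-1}. \tag{4.4}$$

Now consider a low move from $X\in\mathcal W_B$. It cannot raise $|X\setminus B|$ to $v_{m-1}$, since (4.3) and (4.4) would then give an energy above $\Gamma$.

So the move can leave $\mathcal W_B$ only if $|X\cap B|=v$ and it removes a site of $B$. In that case $H(X\cap B)\ge\Gamma$. By (4.3) and Lemma 4.1(b), $X\setminus B$ is empty. Hence $|X|=v$. ∎

*Proof of Theorem 1.4.* By Lemma 4.4, each $C\in\mathcal C$ lies on a path from $\emptyset$ to $\Lambda$ whose other configurations have energy below $\Gamma$. Together with Section 4.1, this gives $\Phi(\emptyset,\Lambda)=\Gamma$ and the last assertion.

On any optimal path, consider the last move from volume $v-1$ to volume $v$. It ends in a candidate by Lemma 4.2(a). If that candidate were not in $\mathcal C$, then Lemma 4.5 would confine the rest of the path to some $\mathcal W_B$. This is impossible because $\Lambda\notin\mathcal W_B$. ∎

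## 5 Proof of Theorem 1.5: identification of the prefactor

Section 5.1 excludes other deep wells. Section 5.2 expresses $K$ as a sum over $\mathcal C$, and Section 5.3 evaluates the sum.

We use one general result [6, Theorems 16.5–16.6]; see also [14] for the exponential law. Consider rates $e^{-\beta[H(A')-H(A)]_+}$ on a finite connected graph of configurations. Suppose that there is a unique ground state and a unique metastable state, the latter with stability level $\Gamma'$.

**(G)** *The mean transition time from the metastable state to the ground state, multiplied by $e^{-\beta\Gamma'}$, converges to a limit in $(0,\infty)$. The transition time divided by its mean converges in law to an exponential variable of mean one.*

### 5.1 Energy reduction

The argument in this subsection is standard (see [6, Chapter 17]). Let $n^*$ be the least $n\ge1$ with $e_d(n)\le0$. Then $n^*>v$, and $S_{n^*}$ fits in a cube of side $\lceil2d/h\rceil\le L/2$.

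**Lemma 5.1.** *Every $A\ne\emptyset,\Lambda$ has stability level less than $\Gamma$, and $\Phi(A,\Lambda)<H(A)+\Gamma$.*

*Proof.* Choose adjacent sites $x\in A$ and $y\notin A$. Place the standard sequence so that $S_1=\{x\}$ and $S_2=\{x,y\}$.

For $1\le n\le n^*$, the set $A\cap S_n$ is non-empty and has fewer than $n^*$ sites. So it has positive energy, and (2.4) gives
$$H(A\cup S_n)<H(A)+e_d(n)\le H(A)+\Gamma.$$
At $n=n^*$ we have reached a larger set of lower energy. Repeating the construction leads to $\Lambda$. ∎

It follows that $\Lambda$ is the only ground state. By Lemma 4.1 and Theorem 1.4, $\emptyset$ has stability level $\Gamma$, so it is the only metastable state. Thus (G) gives the exponential law.

### 5.2 Capacity

Give each move $\{X,Y\}$ the conductance $c(X,Y)=e^{-\beta\max\{H(X),H(Y)\}}$. Let $\mathrm{cap}$ be the minimum of
$$\mathcal E(\phi)=\sum_{\{X,Y\}}c(X,Y)\,[\phi(X)-\phi(Y)]^2$$
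over functions with $\phi(\emptyset)=1$ and $\phi(\Lambda)=0$. Let $\phi^*$ be the minimizing function. The standard hitting-time identity [6, Chapter 7] reads
$$\mathbb E_\emptyset(\tau)=\frac1{\mathrm{cap}}\sum_Xe^{-\beta H(X)}\phi^*(X). \tag{5.1}$$
The current through any edge is at most the total current, which equals $\mathrm{cap}$. Summing along a self-avoiding optimal path gives
$$|\phi^*(X)-\phi^*(Y)|\le2^{|\Lambda|}\,\mathrm{cap}\;e^{\beta\Phi(X,Y)}. \tag{5.2}$$

**Lemma 5.2.** *We have $\mathrm{cap}=e^{-\beta\Gamma}[\Theta+o(1)]$, where $\Theta=\sum_{C\in\mathcal C}k(C)/(k(C)+1)$.*

*Proof. Upper bound.* Let $\mathcal W$ be the union of all the sets $\mathcal W_B$. No $C\in\mathcal C$, and no configuration obtained from such a $C$ by a low addition, belongs to $\mathcal W$. Otherwise Lemmas 4.4 and 4.5 would imply $\Lambda\in\mathcal W$.

Define a test function by
$$\phi(X)=\begin{cases}1,&|X|<v\text{ or }X\in\mathcal W,\\ 1/(k(X)+1),&X\in\mathcal C,\\ 0,&\text{otherwise.}\end{cases}$$
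By Lemmas 4.2 and 4.5, the only low moves along which $\phi$ changes are those incident to $\mathcal C$. The low moves at $C$ contribute
$$e^{-\beta\Gamma}\big[(1-\phi(C))^2+k(C)\phi(C)^2\big]=e^{-\beta\Gamma}\frac{k(C)}{k(C)+1}.$$
The moves that are not low contribute $o(e^{-\beta\Gamma})$ in total.

*Lower bound.* Let $C\in\mathcal C$. By the upper bound, (5.2) and Lemma 4.4, we have $\phi^*(C\setminus Q_1)=1-o(1)$. Likewise, $\phi^*=o(1)$ at the $k(C)$ configurations obtained from $C$ by a low addition.

The low moves at $C$ therefore contribute at least
$$e^{-\beta\Gamma}\Big[\min_t\{(1-t)^2+k(C)t^2\}-o(1)\Big]=e^{-\beta\Gamma}\Big[\frac{k(C)}{k(C)+1}-o(1)\Big]$$
to $\mathcal E(\phi^*)$. These sets of moves are disjoint for different $C$, since all elements of $\mathcal C$ have the same volume. ∎

For $X\ne\emptyset,\Lambda$, (5.2) and Lemmas 5.1 and 5.2 give
$$e^{-\beta H(X)}\phi^*(X)=O\big(e^{\beta[\Phi(X,\Lambda)-H(X)-\Gamma]}\big)=o(1).$$
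So the sum in (5.1) tends to $1$, and $K=1/\Theta$.

### 5.3 Counting critical droplets

A critical droplet determines its boxes. Indeed, for $m\ge2$, the part $Q_{m-1}\cup\dots\cup Q_1$ is the unique smallest slice of $Q_m\cup\dots\cup Q_1$.

By (4.1), the elements of $\mathcal C$ therefore correspond bijectively to the following choices, made for $m=d,d-1,\dots,2$:

- a copy $G_m$ of $Q_m^+$ in $D_m$;
- an end slice $D_{m-1}$ of $G_m$, perpendicular to a side of length $\ell_m+1$.

Finally one chooses the site $Q_1$ in $D_1$.

The box $Q_m^+$ has $j_m+1$ sides of length $\ell_m+1$, so there are $2(j_m+1)$ choices of end slice. There are $M_d$ copies of $Q_d^+$ in $\Lambda$.

For $m<d$, the box $D_m$ has $j_{m+1}$ long sides and $m-j_{m+1}$ short sides. Along a long side of $D_m$, a short side of $Q_m^+$ has $g_m+2$ positions and a long one has $g_m+1$. Along a short side of $D_m$, the numbers are $g_m+1$ and $g_m$. So there are $M_m$ copies of $Q_m^+$ in $D_m$.

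The segment $D_1$ has $\ell_2+1$ sites. Their total weight in $\Theta$ is
$$2\cdot\tfrac12+(\ell_2-1)\cdot\tfrac23=\frac{2\ell_2+1}3.$$
Multiplying these factors gives (1.5). ∎

## 6 Proof of Theorem 1.6: Kawasaki dynamics

Section 6.1 computes the barrier. Section 6.2 shows how to imitate a spin flip at bounded cost, and Section 6.3 uses this to bound all other stability levels.

### 6.1 Communication height

A configuration with $n$ particles has energy at least $e_d(n)$. So every configuration of negative energy has more than $v$ particles. To pass from $v$ to $v+1$ particles one must create a particle, which brings the energy to at least $\Gamma+\Delta$.

Conversely, grow the standard sequence from a corner of $\Lambda^\circ$. Since $S_n$ is a down-set, the next particle can be brought in along an empty half-line. The energy meanwhile stays at most $e_d(n)+\Delta\le\Gamma+\Delta$.

As $H(\Lambda^\circ)<0$, both $\Phi(\emptyset,\Lambda^\circ)$ and the stability level of $\emptyset$ equal $\Gamma+\Delta$.

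### 6.2 Moving a vacancy

Put $c_d=6d+1$.

**Lemma 6.1.** *If $A'=A\cup\{x\}\subset\Lambda^\circ$ with $x\notin A$, then $\Phi(A,A')\le H(A')+c_d$.*

*Proof.* Take a coordinate half-line from $y_0=x$ to the boundary. Let $y_1,\dots,y_k$ be the sites of $A$ on it, in order. Move the particle at $y_1$ to $y_0$, then the particle at $y_2$ to $y_1$, and so on. Finally, create a particle at the boundary and move it to $y_k$.

Each configuration along the way arises from $A'$ by deleting at most two particles and adding at most one. A deletion costs at most $4d-\Delta=2d+h$, and an addition costs at most $2d-h$. ∎

### 6.3 Energy reduction of a general configuration

We show that, for small $h$, every $A\ne\emptyset,\Lambda^\circ$ has stability level at most $\Gamma$. A particle outside $\Lambda^\circ$ can be annihilated at once, so assume that $A\subset\Lambda^\circ$. Put $q=c_d^2$, and consider the cubes of side $q$ in $\Lambda^\circ$.

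**Case 1: every such cube contains fewer than $q$ particles.** Then every connected component of $A$ has fewer than $q$ particles. For small $h$ it therefore has positive energy.

Remove one component site by site, using Lemma 6.1. This lowers the energy, with a barrier of at most $2dq+c_d$. For small $h$ this is less than $\Gamma$, since $\Gamma\to\infty$ as $h\downarrow0$.

**Case 2: some cube contains at least $q$ particles.** We may choose such a cube that is not full. Indeed, if it is full, translate it one step at a time towards an empty site. The first translate that is not full still contains at least $q^d-q^{d-1}\ge q$ particles.

Place the standard sequence so that $S_{q^d}$ is this cube and the sequence grows towards the farther walls. For small $h$ we have $n^*>q^d$, and $S_{n^*}\subset\Lambda^\circ$. As in Lemma 5.1,
$$H(A\cup S_n)-H(A)\le e_d(n)-H(A\cap S_n),\qquad n\le n^*. \tag{6.1}$$
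Here $H(A\cap S_n)\ge0$, and the right-hand side is negative at $n=n^*$. By Lemma 6.1, it suffices to bound the right-hand side of (6.1) by $\Gamma-c_d$. Put $a=\lfloor(2d-1)/h\rfloor$.

- If $n<q^d$, then $e_d(n)\le2dq^d\le\Gamma-c_d$ for small $h$.

- If $q^d\le n\le a^d$, then $k=|A\cap S_n|$ lies between $q$ and $a^d$. The Loomis–Whitney inequality gives $p_d(k)\ge2d\,k^{(d-1)/d}$. Hence
$$H(A\cap S_n)\ge(2d-ha)\,k^{(d-1)/d}\ge\sqrt q=c_d.$$

- If $n>a^d$, let $R$ be the cube of side $a$. The proof of Lemma 4.1(a) gives $\Gamma-e_d(n)\ge H(Q_d)-H(R)$. As $h\downarrow0$,
$$H(Q_d)-H(R)=h^{1-d}\big[2(2d-2)^{d-1}-(2d-1)^{d-1}+o(1)\big].$$
This tends to infinity, because $(1+\frac1{2d-2})^{d-1}<e^{1/2}<2$.

So the stability level of $A$ is at most $\Gamma<\Gamma+\Delta$. Consequently $\Lambda^\circ$ is the only ground state and $\emptyset$ is the only metastable state. The remaining assertions follow from (G). ∎
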